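# A short proof of the Merker–Nurowski theorem on explicit Einstein–Weyl structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merker and Nurowski found explicit Lorentzian Einstein–Weyl structures in dimension three that depend on five, and more generally nine, arbitrary functions of one variable. We prove their theorem by differentiating a single one-form in two variables. The whole proof, including the assertions about the Cotton tensor, can be checked by hand. It also shows that one term is missing from the printed Weyl form of the nine-function family. We restore that term and show that it is needed.

## 1. The theorem

A pair $(g,A)$, consisting of a metric and a one-form, determines a unique torsion-free connection $D$ with $Dg=2A\otimes g$. The pair is *Einstein–Weyl* if the symmetrized Ricci tensor of $D$ is a multiple of $g$. We write $F=dA$, and $C$ for the Cotton tensor of $g$. Juxtaposition of one-forms is the symmetric product.

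Let $\alpha,\beta,\gamma,\delta,\varepsilon,\zeta,\lambda,\mu,\nu$ be arbitrary smooth functions of $y$, and let $p$ be a real parameter, constant under $d$. A prime means $d/dy$ and a dot means $\partial/\partial p$. Put $w=z-px$, and define functions $X,Z,n_i,s_i$ of $(x,y,z)$ by expanding in $p$:

$$
\begin{aligned}
L&=\lambda w+\mu p+\nu&&=Z-Xp,\\
N&=\alpha w^2+\beta wp+\gamma w+\delta p^2+\varepsilon p+\zeta&&=n_0+n_1p+n_2p^2,\\
S&=(\lambda'+2\alpha)w+(\mu'+\beta)p+\nu'+\gamma&&=s_0+s_1p.
\end{aligned}
$$

Thus $X=\lambda x-\mu$ and $Z=\lambda z+\nu$. Set

$$
\Pi=n_0X^2+n_1XZ+n_2Z^2,\qquad \rho=s_0X+s_1Z,\qquad \kappa=\frac{\rho}{2\Pi},
$$

$$
\tau^1=dx-\frac{n_2}{X}\,dy,\qquad
\tau^2=\frac{2\Pi}{X}\,dy,\qquad
\tau^3=X\,dz-Z\,dx+\frac{n_1X+2n_2Z}{X}\,dy .
$$

The *nine-function family* is

$$
g=2\tau^1\tau^2+(\tau^3)^2,\qquad A=\kappa\,\tau^3-\frac{s_1}{X}\,dy. \tag{1}
$$

The *five-function family* is the special case

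$$
(\lambda,\nu,\alpha,\gamma,\zeta)=(b,\ k,\ -c/2,\ -l,\ -m/2),\qquad \beta=\delta=\varepsilon=\mu=0. \tag{2}
$$

Below, *generically* means outside a proper algebraic subset of the values of $x$, $z$, the free functions and their first three derivatives.

**Theorem.**

**(a)** *The pair (1) extends smoothly to $M=\{\Pi\neq0\}$ and is a Lorentzian Einstein–Weyl structure there.*

**(b)** *At every point of $M$ where $\lambda X\rho\ne0$, both $dA$ and $C$ are nonzero. In particular, this holds generically in both families. On any open subset of $M$ where $\rho\equiv0$, we have $dA=0$ and $g$ is conformally flat.*

**(c)** *In either family, none of the five independent components of $C$ vanishes identically, and generically all five are nonzero. This holds in the coordinate frame, in the frame dual to $(\tau^i)$, and in every frame that depends rationally on $x$, $z$ and the undifferentiated functions.*

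The set $M$ is exactly the set where $g$ is nondegenerate.

For the family (2), this contains Theorem 1.1 of Merker and Nurowski [MN] exactly as printed. For the full family it contains their Theorem 1.4, with one correction: the one-form printed there is $\kappa\tau^3$, without the second term in (1). That printed statement is false in general. Section 5 compares the formulas and gives a counterexample.

### Previous work

The families are due to [MN], and we know of no later proof. The proof in [MN] solves the point-equivalence problem for a class of first-order PDEs on a seven-dimensional Cartan bundle. It matches the structure equations with those of third-order ODEs and applies Cartan's construction [Car]. This requires the vanishing of the Monge invariant and of a sixth-order invariant with eighteen terms. The latter vanishing, an independent check of the field equations, and the nonvanishing of the Cotton components are reported as the results of direct calculations that are not displayed.

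The general mechanism we use is known. Equation (3) below is a Lorentzian form of the coframe equation of Gauduchon and Tod [GT]; see [Du, DGS]. Dunajski and Kryński [DK] identified the resulting *hyper-CR* structures with Veronese webs. The last step of Lemma 1 is the easy direction of Cartan's criterion by totally geodesic null surfaces [Car]. Lemma 2 combines the monopole equation of [GT] with the known expression of $C$ through $DF$; see [Cal]. We prove both lemmas in full.

### What is new

The new observation is that the Merker–Nurowski metric is the discriminant, with respect to $p$, of the one-form

$$
\omega=L\,dw-N\,dy .
$$

For fixed $p$ this form involves only the two variables $y,w$, so it is automatically integrable. One algebraic identity, (8), then identifies $A$ and proves (a). No Cartan bundle, ODE invariant or computer algebra is needed. The pointwise criterion in (b), the freedom of frame in (c), and the correction to $A$ also appear to be new.

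## 2. One-forms quadratic in a parameter

**Lemma 1.** *Let $\omega_0,\omega_1,\omega_2$ be a coframe on a three-manifold, and put*

$$
\omega=\omega_0+p\,\omega_1+p^2\omega_2,\qquad g=\omega_1^2-4\omega_0\omega_2=\dot\omega^2-2\omega\ddot\omega .
$$

*Suppose that a one-form $A$ and a function $\kappa$, both independent of $p$, satisfy*

$$
d\omega=(A-\kappa\dot\omega)\wedge\omega\qquad\text{for all }p. \tag{3}
$$

*Then $(g,A)$ is a Lorentzian Einstein–Weyl structure.*

*Proof.* The signature of $g$ is visibly $(2,1)$. Define a connection by

$$
D_U\omega=A(U)\,\omega+\tfrac{\kappa}{2}\,(f\dot\omega-\dot f\omega),\qquad f=\omega(U). \tag{4}
$$

The cubic terms in $p$ cancel, so (4) prescribes exactly the three derivatives $D_U\omega_i$. Antisymmetrizing (4) gives the right side of (3), so $D$ is torsion-free. The contribution of the $\kappa$-term to $D_Ug$ is

$$
\kappa\big[\dot\omega(f\ddot\omega-\ddot f\omega)-\ddot\omega(f\dot\omega-\dot f\omega)-\omega(\dot f\ddot\omega-\ddot f\dot\omega)\big]=0 .
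$$

Hence $Dg=2A\otimes g$, and $D$ is the connection of $(g,A)$.

Let $E_0,E_1,E_2$ be the dual frame and put $V=p^2E_0-2pE_1+E_2$. Then

$$
\omega(V)=\dot\omega(V)=\omega(\dot V)=0,\qquad \ddot\omega(V)=2,\qquad \dot\omega(\dot V)=-2. \tag{5}
$$

So $g(V,\cdot)=-2\omega$, the vector $V$ is null, and $H=\ker\omega=V^\perp$ is spanned by $V$ and $\dot V$. Raising an index in (4) gives

$$
D_UV=-A(U)V+\tfrac{\kappa}{2}\big(\omega(U)\dot V-\dot\omega(U)V\big). \tag{6}
$$

Fix $p$, let $R$ be the curvature of $D$, and consider the endomorphism $J(U)=R(U,V)V$.

* Since $Dg=2A\otimes g$, we have $g(JU,V)=-F(U,V)\,g(V,V)=0$. So the image of $J$ lies in $H$.
* By (3), $H$ is integrable. By (6), differentiation along $H$ preserves the line $\mathbb RV$. So $J(H)\subset\mathbb RV$.
* Finally, $J(V)=0$.

Thus $J$ is nilpotent, and $\operatorname{Ric}^D(V,V)=\operatorname{tr}J=0$. As $p$ varies, $V$ runs through all null directions but one. A quadratic form vanishing on all of these is a multiple of $g$. ∎

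## 3. Proof of (a)

Take $\omega=L\,dw-N\,dy$. Since $dw=dz-p\,dx$, this form is quadratic in $p$.

Suppose first that $X\neq0$. Substituting $p=(Z-L)/X$ gives

$$
\begin{gathered}
X\,dw=X\,dz-Z\,dx+L\,dx,\\
X^2N=\Pi-(n_1X+2n_2Z)L+n_2L^2,\qquad XS=\rho-s_1L .
\end{gathered}
$$

Using also $\dot L=-X$, we obtain

$$
X\omega=L^2\tau^1+L\tau^3-\tfrac12\tau^2,\qquad
\dot\omega=-2L\tau^1-\tau^3,\qquad
\ddot\omega=2X\tau^1. \tag{7}
$$

Hence $\dot\omega^2-2\omega\ddot\omega=2\tau^1\tau^2+(\tau^3)^2=g$. The $\omega_i$ form a coframe on $M$, because

$$
\omega_0\wedge\omega_1\wedge\omega_2=\tfrac12\,\tau^1\wedge\tau^2\wedge\tau^3=\Pi\,dx\wedge dy\wedge dz .
$$

By (7), $L\tau^3-L\dot\omega-2X\omega=\tau^2$. Since $\kappa\tau^2=(\rho/X)\,dy$, it follows that

$$
L(A-\kappa\dot\omega)-2\kappa X\omega=\frac{\rho-s_1L}{X}\,dy=S\,dy. \tag{8}
$$

For fixed $p$, regard $L$ and $N$ as functions of $(y,w)$. Then

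$$
d\omega=(L_y+N_w)\,dy\wedge dw=S\,dy\wedge dw .
$$

Wedging (8) with $\omega$ therefore gives

$$
L\,(A-\kappa\dot\omega)\wedge\omega=S\,dy\wedge\omega=L\,d\omega .
$$

Cancel $L$, which is a nonzero polynomial in $p$. This is (3), and Lemma 1 applies.

It remains to include the points where $X=0$. Regard $x$, $z$, the nine functions and $\lambda',\mu',\nu'$ as independent variables. The forms $\omega_i$, and hence $g$, are polynomial in these variables. Identity (8) at $p=0$ shows that $Z\Pi A$ is polynomial too. Where $\Pi\neq0$, the quantities $X$ and $Z$ cannot both vanish. So the singularity of $A$ at $X=0$ is removable, (8) and the formula for $\omega_0\wedge\omega_1\wedge\omega_2$ persist, and $L$ is still a nonzero polynomial. The same argument now applies on all of $M$. ∎

## 4. Proof of (b) and (c)

Let $\nabla$ be the Levi-Civita connection of $g$. Put $P=\operatorname{Ric}^g-\frac14\operatorname{Scal}^g g$, so that $C_{abc}=\nabla_aP_{bc}-\nabla_bP_{ac}$.

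We use two textbook facts about dimension three. First, $C$ is conformally invariant, and at each point it lies in the five-dimensional space $\mathcal C$ cut out by its algebraic symmetries. Second, for every pair $(g,A)$,

$$
\operatorname{Ric}^D_{(ab)}=\operatorname{Ric}^g_{ab}+\nabla_{(a}A_{b)}+A_aA_b+(\text{a multiple of }g_{ab}). \tag{9}
$$

**Lemma 2.** *In the setting of Lemma 1, put*

$$
\Phi=V\kappa+A(V)\kappa,\qquad \Psi=V\Phi+2A(V)\Phi ,
$$

*where $V$ differentiates with $p$ fixed. Then $F(\dot V,V)=2\Phi$ and $C(V,\dot V,V)=\Psi$.*

*Proof.* Applying $d$ to (3) shows that $d(A-\kappa\dot\omega)$ vanishes on $H$. Differentiating (3) in $p$ shows that $d\dot\omega=A\wedge\dot\omega$ on $H$. Thus $F=(d\kappa+\kappa A)\wedge\dot\omega$ on $H$, and (5) gives $F(\dot V,V)=2\Phi$.

Next we show that

$$
C(V,\dot V,V)=\tfrac12(D_VF)(\dot V,V). \tag{10}
$$

None of $C,D,F$ changes under $(g,A)\mapsto(e^{2\varphi}g,A+d\varphi)$. So, to prove (10) at a point, we may assume that $A=0$ there, and hence $D=\nabla$ there. By (9), the Einstein–Weyl equation says that

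$$
P_{bc}=u\,g_{bc}+\tfrac12F_{bc}-\nabla_bA_c-A_bA_c
$$

for some function $u$. The last two terms contribute nothing to $C$ at our point, since $[\nabla_a,\nabla_b]A_c$ and $\nabla_a(A_bA_c)$ vanish where $A$ does. The first contributes nothing to $C(V,\dot V,V)$, since $g(V,V)=g(V,\dot V)=0$. The remaining term gives (10).

Finally, in the original gauge, (6) and its $p$-derivative give

$$
D_VV=-A(V)V,\qquad D_V\dot V=-A(V)\dot V-\kappa V .
$$

So the right side of (10) equals $V\Phi+2A(V)\Phi$. ∎

We return to the family (1), at points where $X\ne0$. By (5) and (7),

$$
\tau^1(V)=\frac1X,\qquad \tau^2(V)=-\frac{2L^2}{X},\qquad \tau^3(V)=-\frac{2L}{X}.
$$

Together with $\omega(V)=0$, this gives

$$
Vx=\frac1X-\frac{n_2L^2}{X\Pi},\qquad
Vy=-\frac{L^2}{\Pi},\qquad
Vw=-\frac{NL}{\Pi},\qquad
A(V)=-\frac{2\kappa L}{X}+\frac{s_1L^2}{X\Pi}. \tag{11}
$$

**Proof of (b).** Fix a point with $X\neq0$, and choose the constant $p$ so that $L=0$ at that point. Use coordinates $(x,y,w)$, and consider the line through the point on which $y$ and $w$ are constant. Along this line $L=0$, while $N$ and $S$ are constant. Hence, along the line,

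$$
V=\frac1X\,\partial_x,\qquad A(V)=0,\qquad \kappa=\frac{XS}{2X^2N}=\frac{\text{const}}{X}.
$$

In particular, $V$ is tangent to the line. Since $\partial_xX=\lambda$, Lemma 2 gives

$$
F(\dot V,V)=-\frac{2\lambda\kappa}{X^2},\qquad C(V,\dot V,V)=\frac{3\lambda^2\kappa}{X^4}.
$$

Both are nonzero when $\lambda\rho\ne0$. This is the generic case, since already in the family (2) we have $\lambda X\rho=b^2x^2(ck-bl+bk'-b'k)$.

Suppose instead that $\rho\equiv0$ on an open set. Then (3) reads $d\omega_i=A\wedge\omega_i$. Applying $d$ gives $F\wedge\omega_i=0$ for every $i$, so $F=0$. Write $A=d\varphi$ locally. The forms $e^{-\varphi}\omega_i$ are closed, so $e^{-2\varphi}g$ is flat. ∎

**Proof of (c).** Take $\lambda=\zeta=1$ and $\nu=k(y)$, with the other six functions zero. These structures belong to both families. Put $h=k'$. Then $X=x$, $\Pi=x^2$, $L=w+k$ and $\kappa=h/(2x)$. In coordinates $(x,y,L)$, formula (11) becomes

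$$
x^2V=x\,\partial_x-L^2\partial_y-(L+hL^2)\,\partial_L,\qquad x^2A(V)=-hL .
$$

Thus $\Phi=-Q/(2x^3)$ with $Q=h+h^2L+h'L^2$, and

$$
\begin{aligned}
2x^5\Psi&=(3+2hL)Q+L^2Q_y+(L+hL^2)Q_L\\
&=3h+6h^2L+(3h^3+6h')L^2+6hh'L^3+h''L^4 .
\end{aligned}\tag{12}
$$

Fix a point with $x\ne0$, and fix the value of $k$ there. This fixes $g$, the $\tau^i$, and the polynomials $V(p)$ and $L(p)$ at the point, while $h,h',h''$ remain free. The five coefficients in (12) are linearly independent polynomials in $h,h',h''$. So the resulting quartics $\Psi(p)$ span a five-dimensional space. Since $\Psi=C(V,\dot V,V)$ is linear in $C$, the resulting Cotton tensors span all of $\mathcal C$.

Each of the five independent components, in any frame at this point, is a nonzero linear functional on $\mathcal C$. It therefore cannot vanish for all $h,h',h''$. This settles the coordinate frame and the frame dual to $(\tau^i)$.

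Another rational frame might be singular at the special values just chosen. But the spanning property is the nonvanishing of a $5\times5$ minor that is rational in $x$, $z$ and the undifferentiated functions, and regular where $\Pi\ne0$. It therefore holds for generic values of these, in either family, and the same argument applies.

Each component is thus a nonzero rational function of the data, so generically all five are nonzero together. ∎

## 5. Comparison with the printed formulas

**Five functions.** The coefficients of $\omega$ are

$$
\omega_0=Z\,dz-n_0\,dy,\qquad \omega_1=-(X\,dz+Z\,dx+n_1\,dy),\qquad \omega_2=X\,dx-n_2\,dy .
$$

Under (2) we have $X=bx$, $Z=bz+k$, and

$$
n_0=-\tfrac12(cz^2+2lz+m),\qquad n_1=x(cz+l),\qquad n_2=-\tfrac12cx^2 .
$$

So $g=\omega_1^2-4\omega_0\omega_2$ is

$$
\begin{aligned}
g={}&\big(bx\,dz-(k+bz)\,dx\big)^2+x^2(l^2-cm)\,dy^2\\
&+2x(ckz-blz+kl-bm)\,dx\,dy-2x^2(ck-bl)\,dy\,dz .
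\end{aligned}
$$

Put $\Delta=ck^2-2bkl+b^2m$ and $r=bl-ck+b'k-bk'$. Then $\Pi=-x^2\Delta/2$, $\rho=-xr$ and $s_1=(c-b')x$. The $dy$-coefficient of $A$ is $\big(r(bl-ck)+(b'-c)\Delta\big)/(b\Delta)$. The factor $b$ cancels, leaving

$$
A=\frac{r}{x\Delta}\big(bx\,dz-(k+bz)\,dx\big)+\frac{bl^2-bcm-b'kl+bb'm+ckk'-bk'l}{\Delta}\,dy .
$$

This is exactly the pair of [MN, Theorem 1.1], on its whole domain $x\Delta\neq0$.

**Nine functions.** In general,

$$
n_1=-2\alpha xz+\beta z-\gamma x+\varepsilon,\qquad n_2=\alpha x^2-\beta x+\delta .
$$

Put $W=\mu z+\nu x$. At $p=Z/X$ we have $w=-W/X$, $\Pi=X^2N$ and $\rho=XS$. Hence

$$
\begin{aligned}
\Pi&=\alpha W^2-\beta WZ-\gamma WX+\delta Z^2+\varepsilon XZ+\zeta X^2,\\
\rho&=(\nu'+\gamma)X+(\mu'+\beta)Z-(\lambda'+2\alpha)W .
\end{aligned}
$$

Multiplying out shows that our $\Pi$, $\tau^i$ and $g$ are those of [MN, Theorem 1.4], and that the one-form printed there is $\rho\tau^3/(2\Pi)=\kappa\tau^3$. It lacks the term

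$$
-\frac{s_1}{X}\,dy=\frac{(\lambda'+2\alpha)x-\mu'-\beta}{\lambda x-\mu}\,dy .
$$

As we have just seen, this term is present in [MN, Theorem 1.1].

To see that it cannot be dropped, take $\lambda=\zeta=1+y^2$ and the other seven functions zero. Then $\rho=0$, so the printed one-form is zero, whereas (1) gives

$$
g=(1+y^2)^2\big((x\,dz-z\,dx)^2+4x\,dx\,dy\big),\qquad A=d\log(1+y^2).
$$

At $y=0$, $x\neq0$, we have $A=0$ and $\nabla A=2\,dy^2$. By (a) and (9), $\operatorname{Ric}^g+2\,dy^2$ is a multiple of $g$ there. Since $dy^2$ has rank one, $\operatorname{Ric}^g$ is not a multiple of $g$. So the printed pair $(g,0)$ is not Einstein–Weyl.
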